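\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\yields}{\longrightarrow}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Cuni}{\mathcal{C}^{\mathrm{uniform}}}
\newcommand{\Cave}{\mathcal{C}^{\mathrm{average}}}
\newcommand{\Vamos}{V\'{a}mos}
\newcommand{\dist}{\mathrm{dist}}
\allowdisplaybreaks

\begin{document}
\title{The Non-Linear Rate Region of the \Vamos{} Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dougherty, Freiling, and Zeger determined the linear rate region of the \Vamos{} network. They left open whether non-linear codes achieve more, and whether the non-linear region is a polytope. We describe the closure of that region exactly in terms of the entropies of four random variables, and use this to answer both questions. Non-linear codes achieve strictly more, and the region is not a polytope. The uniform coding capacity, previously known to lie between $5/6$ and $19/21$, lies between $0.86$ and $28/31$. If the edge capacities are allowed to vary together with the rates, the resulting region is not semialgebraic.
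\end{abstract}

\section{Introduction}

The \emph{\Vamos{} network} \cite{DFZ07} carries four messages $a,b,c,d$ over four coded edges $w,x,y,z$. Each of these eight objects is a vector over a finite alphabet of size at least $2$, and $k_v$ denotes the length of $v$. We write $U\yields V$ when $V$ is a function of $U$. A \emph{solution} is a choice of functions $w,x,y,z$ of the messages such that
\begin{equation}\label{eq:net}
\begin{gathered}
a,b,w\yields x,\qquad b,c,x\yields y,\qquad c,d,y\yields z,\\
d,x,z\yields b,\qquad a,w,y\yields c,\\
b,c,d,z\yields a,\qquad a,b,c,y\yields d,\qquad a,d,w,z\yields b,c.
\end{gathered}
\end{equation}
The first row describes the interior nodes, and the other two rows describe the five receivers. The relations must hold for all values of the messages, so no decoding error is allowed.

A solution whose four edges have a common length $n$ has \emph{rate vector} $(k_a,k_b,k_c,k_d)/n$. As in \cite{DFZ13}, the \emph{achievable rate region} $S$ is the convex hull of these vectors. We write $\bar S$ for its closure. The \emph{uniform coding capacity} $\Cuni$ and the \emph{average coding capacity} $\Cave$ are the suprema over $S$ of the minimum and of the mean of the four rates. We also consider the \emph{rate-capacity region} $K\subseteq\R^8$. This is the closed convex cone generated by the length vectors $(k_a,\dots,k_d,k_w,\dots,k_z)$ of all solutions, with unequal edge lengths allowed.

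Dougherty, Freiling, and Zeger \cite[Theorems 7.2 and 7.3]{DFZ13} showed that the five quantities
\begin{equation}\label{eq:slack}
\begin{gathered}
s_1=1-r_a,\qquad s_2=1-r_d,\qquad s_3=2-r_b-r_c,\\
s_4=2-r_a-r_b,\qquad s_5=2-r_c-r_d
\end{gathered}
\end{equation}
are nonnegative on $S$. They also showed that the region for linear codes consists of the nonnegative vectors satisfying these five bounds and
\begin{equation}\label{eq:linear}
r_a+2r_b+2r_c+r_d\le 5 .
\end{equation}
Thus the uniform and average linear capacities are $5/6$ and $7/8$. They noted that no solution violating \eqref{eq:linear} was known, and that $S$ might not be a polytope. Their upper bound on $\Cuni$ was $10/11$ in \cite{DFZ07} and $19/21$ in \cite{DFZ11}. We know of no later improvement of $5/6\le\Cuni\le19/21$.

Other networks have been built for the purpose of exhibiting such behavior. Linear codes are insufficient for the network of \cite{DFZ05}. Chan and Grant \cite{CG08} constructed networks that encode an entire entropy vector in their rates and capacities. For these, violations of the Ingleton inequality defeat linear codes, and a theorem of Mat\'u\v{s} \cite{Matus-inf} makes the rate-capacity region non-polyhedral. These constructions do not decide either question for the \Vamos{} network.

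In Section~\ref{sec:region} we show that the method used in \cite{DFZ11,DFZ13} to obtain outer bounds can be reversed. Any violation of the Ingleton inequality by four random variables yields codes violating \eqref{eq:linear} by the same amount in the limit, provided that ten mutual informations obey explicit bounds. This characterizes $\bar S$ (Theorem~\ref{thm:region}). In Section~\ref{sec:bounds} we deduce that $S$ extends beyond every relative interior point of the facet \eqref{eq:linear}, that
\[
0.86<\Cuni\le 28/31,
\]
and that $S$ is not a polytope. In Section~\ref{sec:unequal} we show that $K$ is not semialgebraic. The information inequalities needed for the outer bounds are proved in Section~\ref{sec:proofs}.

Our characterization involves the four-variable entropy region, which is not known explicitly. The exact value of $\Cuni$ therefore remains open. We also do not know whether $\bar S$ itself is semialgebraic.

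\section{Rate region of the \Vamos{} network}\label{sec:region}

All random variables take finitely many values, and juxtaposition denotes a tuple. A function $g$ on the subsets of a finite set $E$ is \emph{almost entropic} if it is a limit of joint entropy functions of random variables indexed by $E$. These functions form a closed convex cone \cite{Yeung}, so the base of the logarithm does not matter. We use the symbols $H$ and $I$ for them as well. We call $g$ \emph{tight} if $g(E\setminus\{v\})=g(E)$ for every $v\in E$. Two known facts will be used.

\begin{lemma}\label{lem:known}
Let $g$ be almost entropic on $E$.
\begin{enumerate}
\item[(i)] \textup{(Mat\'u\v{s} and Csirmaz \cite[Theorem 1]{MC})} The tight function
\[U\mapsto g(U)-\sum_{v\in U}\bigl(g(E)-g(E\setminus\{v\})\bigr)\]
is almost entropic.
\item[(ii)] \textup{(Mat\'u\v{s} \cite[Theorem 2]{Matus-two})} For any numbers $r_v\ge0$, the function
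\[U\mapsto\min_{V\subseteq U}\Bigl(g(V)+\sum_{v\in U\setminus V}r_v\Bigr)\]
is almost entropic.
\end{enumerate}
\end{lemma}

From now on $E=\{a,b,c,d,w,x,y,z\}$. For a nonnegative vector $r=(r_v)_{v\in E}$, put
\[
T=r_a+r_b+r_c+r_d,\qquad
\Delta=r_a+2r_b+2r_c+r_d-2r_w-r_x-r_y-r_z .
\]
When the four edge coordinates equal $1$, the number $\Delta$ is the amount by which \eqref{eq:linear} fails.

The next lemma turns an almost entropic function into zero-error codes. It relies on the fact that the node computing $w$ sees every message. The principle is that of Chan and Grant \cite{CG14} and Langberg and Effros \cite{LE} for co-located sources.

\begin{lemma}\label{lem:code}
Let $f$ be almost entropic on $E$. Suppose that $f(v)\le r_v$ for all $v$, that $f(abcd)=T$, and that $f(U\cup V)=f(U)$ for each relation $U\yields V$ in \eqref{eq:net}. Then there are binary solutions whose length vectors, suitably scaled, converge to $r$.
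\end{lemma}

\begin{proof}
Fix $\eta>0$. Choose eight random variables with rational probabilities whose joint entropies, in bits, are within $\eta$ of $f$. Let $N$ be a large multiple of the denominators. Let $\Omega$ be the set of sequences of $N$ outcomes whose empirical distribution is exactly the given one, and let $\Omega_U$ be its projection to the variables in $U$. By Stirling's formula, for large $N$,
\[
\bigl|\log_2|\Omega_U|-Nf(U)\bigr|\le2\eta N\qquad(U\subseteq E).
\]
Permutations of the $N$ positions act transitively on $\Omega$. So, for each relation $U\yields V$ in \eqref{eq:net}, every element of $\Omega_U$ has exactly $|\Omega_{U\cup V}|/|\Omega_U|\le2^{4\eta N}$ extensions to an element of $\Omega_{U\cup V}$. Number these extensions.

For $v\in E$, label the elements of $\Omega_v$ by distinct binary words of length $\ell_v=\lceil N(r_v+2\eta)\rceil$. The messages will be arbitrary binary words of lengths $\ell_a,\ell_b,\ell_c,\ell_d$. The quadruples of messages form an additive group $M$. The labels of the elements of $\Omega_{abcd}$ form a subset $G\subseteq M$ of density $p\ge2^{-10\eta N-4}$. Since $j$ independent random translates of $G$ fail to cover $M$ with probability at most $|M|e^{-pj}$, for large $N$ we can fix a list of at most $2^{11\eta N}$ translates that cover $M$.

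For each quadruple $m\in M$, choose a listed translate $G+t$ containing $m$, and an $\omega\in\Omega$ whose four message coordinates have labels $m-t$. Form a header consisting of the index of $t$ and, for each of the eight relations $U\yields V$, the number of $\omega_{U\cup V}$ among the extensions of $\omega_U$. For large $N$ the header fits in $44\eta N$ bits. Let each edge $v$ carry the header and the label of $\omega_v$.

The left side $U$ of each relation contains an edge, so it determines the header, hence $t$, hence $\omega_U$. The header then gives $\omega_V$, and so gives the edge vector or messages in $V$. Thus we have a solution, and $r_v\le k_v/N\le r_v+47\eta$ for all $v$ when $N$ is large.
\end{proof}

For four variables $A,B,C,D$, define
\[
\delta=I(A;B)-I(A;B|C)-I(A;B|D)-I(C;D).
\]
The Ingleton inequality \cite{Ingleton} states that $\delta\le0$ for ranks of subspaces.

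\begin{theorem}\label{thm:region}
Let $r\in\R^8$ be nonnegative, with $\Delta\ge0$. Then $r\in K$ if and only if $r_a\le r_z$ and there exist numbers $\alpha,\beta$ with
\begin{equation}\label{eq:side}
0\le\alpha\le r_y-\max(r_a,r_d),\qquad 0\le\beta\le r_x-\max(r_a,r_d),
\end{equation}
and an almost entropic function on $\{A,B,C,D\}$ with $\delta\ge\Delta$, with $I(A;B|CD)=0$, and with
\begin{equation}\label{eq:budget}
\begin{aligned}
I(A;B|C)&\le r_x+r_y-r_a-r_b-\alpha &&\qquad[\,s_4-\alpha\,]\\
I(A;C|B)&\le r_x+r_z-r_a-r_b &&\qquad[\,s_4\,]\\
I(B;C|A)&\le r_x-r_a-\beta &&\qquad[\,s_1-\beta\,]\\
I(A;B|D)&\le r_w+r_y-r_c-r_d &&\qquad[\,s_5\,]\\
I(A;D|B)&\le r_w-r_d &&\qquad[\,s_2\,]\\
I(B;D|A)&\le r_w+r_x-r_c-r_d+\alpha-\beta &&\qquad[\,s_5+\alpha-\beta\,]\\
I(C;D)&\le r_w+r_z-r_b-r_c &&\qquad[\,s_3\,]\\
I(C;D|A)&\le r_w+r_y-r_b-r_c &&\qquad[\,s_3\,]\\
I(C;D|B)&\le r_w+r_z-r_b-r_c+\beta &&\qquad[\,s_3+\beta\,].
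\end{aligned}
\end{equation}
When $r_w=r_x=r_y=r_z=1$, the right sides take the values in brackets, and the same conditions are necessary and sufficient for $(r_a,r_b,r_c,r_d)\in\bar S$.
\end{theorem}

The part of $\bar S$ with $\Delta\le0$ is the linear region, so the theorem completes the description of $\bar S$. Its necessity half is a rearrangement of the argument of \cite{DFZ11}, in which $I(c;y)$ and $I(b;x)$ play the roles of $\alpha$ and $\beta$.

\begin{proof}
Suppose that a set function takes the value $T$ on $CD$, on all four triples, and on $ABCD$. Then $I(A;B|CD)=0$, and
\begin{equation}\label{eq:expand}
\begin{aligned}
I(A;B|C)&=H(A)+H(C|A)+H(B|C)-T\\
I(A;C|B)&=H(C)+H(B|C)+H(A|B)-T\\
I(B;C|A)&=H(B)+H(A|B)+H(C|A)-T\\
I(A;B|D)&=H(D)+H(A|D)+H(B|D)-T\\
I(A;D|B)&=H(D)+H(B|D)+H(A|B)-T\\
I(B;D|A)&=H(B)-H(A)+H(D)+H(A|D)+H(A|B)-T\\
I(C;D)&=H(C)+H(D)-T\\
I(C;D|A)&=H(D)+H(A|D)+H(C|A)-T\\
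I(C;D|B)&=H(C)+H(D)-H(B)+H(B|C)+H(B|D)-T\\
\delta&=3T-H(C)-2H(D)-H(A|B)-H(C|A)\\
&\qquad-H(B|C)-H(A|D)-H(B|D).
\end{aligned}
\end{equation}
Let $h$ be the set function of this kind specified by
\begin{equation}\label{eq:hAB}
H(A)=r_c+r_y-\alpha,\qquad H(B)=r_b+r_x-\beta
\end{equation}
and
\begin{equation}\label{eq:seven}
\begin{gathered}
H(C)=r_d+r_z,\qquad H(D)=r_a+r_w,\\
H(B|D)=r_b,\quad H(A|B)=r_c,\quad H(C|A)=r_d,\\
H(B|C)=r_x,\quad H(A|D)=r_y .
\end{gathered}
\end{equation}
Substitution in \eqref{eq:expand} shows that $h$ has $\delta=\Delta$ and satisfies all of \eqref{eq:budget} with equality.

\emph{Necessity.} Let $r$ be the length vector of a solution. Take the messages independent and uniform, take logarithms to the base of the alphabet size, and put
\begin{equation}\label{eq:pairs}
A=(c,y),\qquad B=(b,x),\qquad C=(d,z),\qquad D=(a,w).
\end{equation}
By the last row of \eqref{eq:net}, each of $ABC$, $ABD$, and $CD$ yields all the messages. Hence \eqref{eq:expand} applies. Define $\alpha,\beta\ge0$ by \eqref{eq:hAB}. The seven equations \eqref{eq:seven} hold with $\le$ in place of $=$: the first two trivially, and the other five by the first five relations of \eqref{eq:net}. These seven quantities have nonnegative coefficients in the first nine formulas of \eqref{eq:expand}, and negative coefficients in the last. This gives \eqref{eq:budget} and $\delta\ge\Delta$.

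Each of $(z,b,c,d)$, $(A,b,d)$, $(A,a,b)$, $(B,c,d)$, and $(B,a,c)$ also yields all the messages, and so has entropy $T$. Subadditivity now gives $r_a\le r_z$ and \eqref{eq:side}.

The conditions are linear and homogeneous, and the almost entropic functions form a closed convex cone. Also $\alpha$, $\beta$, and the entropies just constructed are bounded by $\sum_v r_v$. Hence the conditions pass to nonnegative combinations and to limits, and so hold on $K$. Finally, if $(r_a,r_b,r_c,r_d)\in\bar S$, then $(r_a,r_b,r_c,r_d,1,1,1,1)\in K$.

\emph{Sufficiency.} We first show that $h$ is almost entropic. Call $\delta$, $I(A;B|CD)$, and the nine left sides of \eqref{eq:budget} the \emph{coordinates} of a set function. The tight set functions on four variables form a space of dimension $11$. As in \cite{MC}, for each coordinate there is a tight function on which that coordinate is $1$ and the other ten vanish:
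\begin{center}
\begin{tabular}{ll}
coordinate & function\\ \hline
$I(A;B|C)$; \ $I(A;B|D)$ & a bit shared by $A,B,D$; \ by $A,B,C$\\
$I(A;C|B)$; \ $I(B;C|A)$ & a bit shared by $A,C$; \ by $B,C$\\
$I(A;D|B)$; \ $I(B;D|A)$ & a bit shared by $A,D$; \ by $B,D$\\
$I(C;D)$ & a bit shared by $A,B,C,D$\\
$I(C;D|A)$; \ $I(C;D|B)$ & $A=C\oplus D$; \ $B=C\oplus D$\\
$I(A;B|CD)$ & $A=B\oplus C\oplus D$\\
$\delta$ & $2$ on singletons, $3$ on pairs except $CD$, $4$ otherwise
\end{tabular}
\end{center}
Here bits are uniform, summands are independent bits, and variables not mentioned are constant. These eleven functions form a basis, so a tight function is determined by its coordinates.

Scale the given almost entropic function by a factor in $[0,1]$ so that $\delta=\Delta$. Make it tight by Lemma~\ref{lem:known}(i), which changes no coordinate. Then add nonnegative multiples of the first nine functions in the table, which are entropic, until \eqref{eq:budget} holds with equality. The result is tight and has the coordinates of $h$. So it equals $h$, and $h$ is almost entropic.

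Now regard $A,B,C,D$ as the pairs of letters in \eqref{eq:pairs}. Let each letter of $E$ be a duplicate of the variable whose pair contains it, and apply Lemma~\ref{lem:known}(ii). We obtain the almost entropic function
\[
f(U)=\min_{P\subseteq\{A,B,C,D\}}\Bigl(h(P)+\sum_{v\in U\setminus\bigcup P}r_v\Bigr)\qquad(U\subseteq E).
\]
Clearly $f(v)\le r_v$ and $f(E)\le T$. We check the other hypotheses of Lemma~\ref{lem:code}, using that the right sides of \eqref{eq:budget} are nonnegative.

To obtain $f(abcd)=T$, we need $h(P)$ to be at least the sum of the rates of the messages in the pairs of $P$. For $P=BC$ this says $r_x+r_z\ge r_b$, and for $P=AD$ it says $r_w+r_y\ge r_c$. These follow from the second and fourth lines of \eqref{eq:budget}. The other cases are immediate from \eqref{eq:side} and the definition of $h$.

In the minimum defining $f(U)$, monotonicity of $h$ lets us omit from $P$ any pair disjoint from $U$. We may also put into $P$ any pair contained in $U$, because $h$ is subadditive and its value on a pair is at most the sum of the two rates. Thus
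\[
f(abw)=\min\bigl(h(D)+r_b,\ h(BD)\bigr)=h(BD)=f(abwx).
\]
The next four relations of \eqref{eq:net} follow in the same way from the other four conditional entropies in \eqref{eq:seven}. For the last three relations we have $f(adwz)=h(CD)=T$ and
\begin{align*}
f(bcdz)&=\min\bigl(h(C)+r_b+r_c,\ h(AC)+r_b,\ h(BC)+r_c,\ T\bigr)\\
&=T+\min(r_z-r_a,\ r_y-\alpha-r_a,\ r_x+r_z-r_a-r_b,\ 0)=T,\\
f(abcy)&=\min\bigl(h(A)+r_a+r_b,\ h(AB)+r_a,\ h(AD)+r_b,\ T\bigr)\\
&=T+\min(r_y-\alpha-r_d,\ r_x-\beta-r_d,\ r_w+r_y-r_c-r_d,\ 0)=T.
\end{align*}
So Lemma~\ref{lem:code} gives $r\in K$. If the edge coordinates of $r$ equal $1$, pad the edges of each solution to a common length. This gives $(r_a,r_b,r_c,r_d)\in\bar S$.
\end{proof}

\section{Capacities and shape of the region}\label{sec:bounds}

In this section all edge coordinates equal $1$. For inner bounds we use the four-atom distributions, which go back to Mat\'u\v{s} and Studen\'y \cite{MS} and were studied further in \cite{Matus-inf,DFZ11}.

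Let $C,D$ be bits, with $(C,D)=(i,j)$ having probability proportional to a weight $p_{ij}>0$. Put $A=\min(C,D)$ and $B=\max(C,D)$. We measure entropy in nats and multiply it by the total weight. Let $L(p)=p\ln p$, and let
\begin{equation}\label{eq:psi}
\psi(p;q,q')=L(p+q+q')+L(p)-L(p+q)-L(p+q')
=\int_0^q\!\!\int_0^{q'}\frac{dt'\,dt}{p+t+t'} .
\end{equation}
Fixing either $C$ or $D$ makes one of $A,B$ constant. Hence
\[
I(A;B|C)=I(A;B|D)=I(A;B|CD)=0,\qquad \delta=I(A;B)-I(C;D).
\]
Direct evaluation gives
\begin{align*}
I(A;C|B)&=\psi(p_{10};p_{01},p_{11}), & I(B;C|A)&=\psi(p_{01};p_{00},p_{10}),\\
I(A;D|B)&=\psi(p_{01};p_{10},p_{11}), & I(B;D|A)&=\psi(p_{10};p_{00},p_{01}),\\
I(C;D|B)&=\psi(p_{11};p_{01},p_{10}), & I(C;D|A)&=\psi(p_{00};p_{01},p_{10}),\\
I(A;B)&=\psi(p_{01}+p_{10};p_{00},p_{11}).
\end{align*}

\begin{theorem}\label{thm:inner}
Every relative interior point of the facet $r_a+2r_b+2r_c+r_d=5$ of the linear region is an interior point of $S$. Furthermore,
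\[
\Cuni>0.86>5/6,\qquad \Cave\ge0.8765>7/8 .
\]
\end{theorem}

\begin{proof}
The formulas above give the following values, each correct to within $10^{-4}$.
\begin{center}
\begin{tabular}{l|rr}
$(p_{00},p_{01},p_{10},p_{11})$ & $(19,12,7,19)$ & $(10,10,1,10)$\\ \hline
$I(A;C|B)=I(B;D|A)$ & $11.1948$ & $11.1813$\\
$I(B;C|A)=I(A;D|B)$ & $5.6492$ & $0.6693$\\
$I(C;D|A)=I(C;D|B)$ & $3.0085$ & $0.6693$\\
$I(C;D)$ & $3.4546$ & $2.9482$\\
$\delta$ & $6.4871$ & $2.0123$
\end{tabular}
\end{center}
We apply Theorem~\ref{thm:region} with $\alpha=\beta=0$.

At a relative interior point of the facet, all five $s_i$ are positive. So a fixed small multiple of the first column satisfies \eqref{eq:budget} throughout a neighborhood of the point, and has $\delta\ge\Delta$ throughout a smaller one. The smaller neighborhood lies in $\bar S$, since its points with $\Delta<0$ are in the linear region. A convex set has the same interior as its closure, so the first assertion follows.

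When all four rates are $0.86$, we have $s_1=s_2=0.14$, $s_3=s_4=s_5=0.28$, and $\Delta=0.16$. Multiply the first column by $0.0247$. Its first four entries become less than $0.277$, $0.1396$, $0.08$, and $0.09$, and $\delta$ exceeds $0.1602$. All the inequalities in \eqref{eq:budget} and $\delta\ge\Delta$ are strict, so $\Cuni>0.86$.

At $(0.985,\,0.768,\,0.768,\,0.985)$ we have $s_1=s_2=0.015$, $s_3=0.464$, $s_4=s_5=0.247$, and $\Delta=0.042$. Multiply the second column by $0.022$. Its first four entries become less than $0.2461$, $0.0148$, $0.0148$, and $0.07$, and $\delta$ exceeds $0.044$. So this point lies in $\bar S$, and its mean rate is $0.8765$.
\end{proof}

\begin{theorem}\label{thm:outer}
Every point of $\bar S$ satisfies
\begin{equation}\label{eq:56}
21r_a+19r_b+13r_c+9r_d\le56
\end{equation}
and, for every integer $k\ge1$,
\begin{equation}\label{eq:family}
r_a+2r_b+2r_c+r_d\le5+\frac{1-r_a}{k}+2k(2-r_a-r_b).
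\end{equation}
In particular, $\Cuni\le28/31$.
\end{theorem}

\begin{proof}
The two bounds can be written as $6\Delta\le8s_1+2s_2+7s_4+s_5$ and $\Delta\le s_1/k+2ks_4$. They are trivial if $\Delta<0$. Otherwise, substitute \eqref{eq:budget} into the information inequalities
\begin{align}
6\delta&\le2I(A;B|C)+5I(A;C|B)+8I(B;C|A)+2I(A;D|B)+I(B;D|A),\label{eq:six}\\
\delta&\le k\bigl(I(A;B|C)+I(A;C|B)\bigr)+I(B;C|A)/k,\label{eq:quad}
\end{align}
which are proved in Section~\ref{sec:proofs}. In each case $\alpha$ and $\beta$ occur with negative coefficients and may be dropped. Setting the rates equal in \eqref{eq:56} gives $\Cuni\le56/62$.
\end{proof}

The next proof carries Mat\'u\v{s}'s argument for the entropy region \cite{Matus-inf} over to a plane section of $\bar S$.

\begin{theorem}\label{thm:curved}
For $0\le\epsilon\le1/16$, let $\phi(\epsilon)$ be the largest $r_c$ such that $(3/4,\ 5/4-\epsilon,\ r_c,\ 3/4)\in\bar S$. Then
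\[
\epsilon+\frac{\sqrt\epsilon}{32}\ \le\ \phi(\epsilon)-\frac12\ \le\ 2\epsilon+\sqrt{\frac{\epsilon}{2}} .
\]
Consequently, neither $S$ nor $\bar S$ is a polytope.
\end{theorem}

\begin{proof}
On this section $r_c=1/2+\epsilon+\Delta/2$, and
\[
s_1=s_2=1/4,\qquad s_3=1/4-\Delta/2,\qquad s_4=\epsilon,\qquad s_5=3/4-\epsilon-\Delta/2 .
\]
The points with $\Delta=0$ lie in the linear region. By \eqref{eq:family}, we have $\Delta\le1/(4k)+2k\epsilon$ on $\bar S$. Letting $k\to\infty$ gives $\phi(0)=1/2$. For $\epsilon>0$, the choice $k=\lceil(8\epsilon)^{-1/2}\rceil$ gives $\Delta\le\sqrt{2\epsilon}+2\epsilon$, which is the upper bound.

For the lower bound, put $\theta=4\sqrt\epsilon\le1$, and take
\[
(p_{00},p_{01},p_{10},p_{11})=(1,\theta,1,\theta)/16 .
\]
Then $C$ and $D$ are independent, so $\delta=I(A;B)$. The integral in \eqref{eq:psi} lies between $qq'/(p+q+q')$ and $qq'/p$. Therefore
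\[
\delta\ge\frac{\theta}{16(2+2\theta)}\ge\frac{\sqrt\epsilon}{16},\qquad
I(A;C|B)\le\frac{\theta^2}{16}=\epsilon,\qquad I(A;B|C)=0 .
\]
The variables are bits and the total weight is at most $1/4$, so every other term in \eqref{eq:budget} is at most $(\ln2)/4<1/5$. At the point with $\Delta=\sqrt\epsilon/16$, each of $s_1,s_2,s_3,s_5$ exceeds $1/5$. By Theorem~\ref{thm:region} with $\alpha=\beta=0$, that point lies in $\bar S$.

If $S$ or $\bar S$ were a polytope, then $\phi$ would be continuous and piecewise linear with finitely many pieces. But $(\phi(\epsilon)-\phi(0))/\epsilon\to\infty$ as $\epsilon\to0$.
\end{proof}

\section{\Vamos{} network with unequal edge capacities}\label{sec:unequal}

A set is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities. Takahashi \cite{Takahashi} recently proved that the almost entropic region on four variables is not semialgebraic, and Csirmaz \cite{Csirmaz-RS} simplified the proof using Ruzsa--Szemer\'edi graphs. We follow their plan. Their argument concerns distributions in which $I(A;C|B)$, $I(B;C|A)$, $I(A;D|B)$, and $I(B;D|A)$ are small. The bounds \eqref{eq:budget} lead to a different set of small terms, so we use different inequalities and a different distribution built from the same graphs. Logarithms in this section have base $2$.

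\begin{theorem}\label{thm:semi}
For $0<\eta\le1/2$, let $\epsilon(\eta)$ be the least $\epsilon\in[0,1]$ such that $K$ contains the point with
\[
(r_a,r_b,r_c,r_d)=(1-\epsilon)(1,1,2,1),\qquad (r_w,r_x,r_y,r_z)=(2,1,1,2-\eta).
\]
There are constants $c_1,c_2>0$ such that, for all sufficiently small $\eta$,
\[
\frac{c_1\eta}{\log(1/\eta)}\ \le\ \epsilon(\eta)\ \le\ \frac{c_2\eta}{\sqrt{\log(1/\eta)}} .
\]
Consequently, the rate-capacity region $K$ is not semialgebraic.
\end{theorem}

\begin{proof}
At such a point $\Delta=\eta-8\epsilon$ and $r_a\le r_z$. Condition \eqref{eq:side} says $0\le\alpha,\beta\le\epsilon$, and \eqref{eq:budget} reads
\begin{align*}
I(A;B|C)&\le2\epsilon-\alpha, & I(A;C|B)&\le1-\eta+2\epsilon, & I(B;C|A)&\le\epsilon-\beta,\\
I(A;B|D)&\le3\epsilon, & I(A;D|B)&\le1+\epsilon, & I(B;D|A)&\le3\epsilon+\alpha-\beta,\\
I(C;D)&\le1-\eta+3\epsilon, & I(C;D|A)&\le3\epsilon, & I(C;D|B)&\le1-\eta+3\epsilon+\beta.
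\end{align*}

\emph{Lower bound.} In Section~\ref{sec:proofs} we prove, for every integer $k\ge1$, that
\begin{equation}\label{eq:exp}
\delta\le(2k-1)\max_{X\in\{C,D\}}\bigl(I(A;B|X)+I(A;X|B)\bigr)+\frac{I(B;C|A)}{2^k-1}.
\end{equation}
We may assume $\epsilon\le\eta/8$, so that Theorem~\ref{thm:region} applies. Use \eqref{eq:exp} with $A$ and $B$ exchanged, which leaves $\delta$ unchanged. This gives
\[
\eta-8\epsilon\le7(2k-1)\epsilon+\frac{1}{2^k-1}.
\]
For $k=\lceil\log(4/\eta)\rceil$ the last term is at most $\eta/2$. Hence $\epsilon\ge\eta/(28k+2)$.

\emph{Upper bound.} Let $m$ be the largest odd integer with $m\le\eta^{-1/3}$. By Behrend's theorem \cite{Behrend}, there is a set $\Sigma\subseteq\{1,\dots,(m-1)/2\}$ with no three-term arithmetic progression whose size $\rho$ satisfies
\[
\ell:=\log(m/\rho)=O(\sqrt{\log m}).
\]
Choose independently and uniformly $t\in\Z_m$, $\sigma\in\Sigma$, and an injection $\pi$ from $\Z_m$ into a set of size $u=2m^2$. Put $i=t-\sigma$ and $j=t+\sigma$ in $\Z_m$, and define
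\[
A=\pi,\qquad B=\pi(t),\qquad C=\pi(i+\Sigma),\qquad D=\pi(j-\Sigma).
\]
Here $C$ and $D$ are unordered sets of size $\rho$.

If $i+\sigma'=j-\sigma''$ with $\sigma',\sigma''\in\Sigma$, then $\sigma'+\sigma''=2\sigma$ as integers, and so $\sigma'=\sigma''=\sigma$. Thus $C\cap D=\{B\}$, and $I(A;B|CD)=0$. Given $(\pi,i)$, the point $B$ is uniform on $C$, so $I(A;B|C)=0$. Likewise $I(A;B|D)=0$. Any two of $t,i,j$ have mutual information $\ell$, and given $A$ the variables $B,C,D$ are functions of $t,i,j$ respectively. Hence
\[
I(B;C|A),\ I(B;D|A),\ I(C;D|A)\ \le\ \ell .
\]

We have $I(A;B)=\log(u/m)$. By symmetry, $(C,D)$ is uniform among the pairs of $\rho$-sets that meet in exactly one point. So $I(C;D)=-\log q$, where $q$ is the probability that two independent uniform $\rho$-sets meet in exactly one point. Summing over the common point and using the union bound,
\[
q\ge u\Bigl(\frac{\rho}{u}\Bigr)^2\Bigl(1-\frac{(\rho-1)^2}{u-1}\Bigr)\ge\frac{\rho^2}{2u}.
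\]
It follows that $\delta\ge\log(\rho^2/(2m))=\log m-2\ell-1$. For large $m$ we therefore have $\delta\ge1$, and also $H(ABCD)\le m\log u+2\log m\le m^2$.

Put $\epsilon=\eta\ell/\delta=O\bigl(\eta/\sqrt{\log(1/\eta)}\bigr)$, and multiply the entropy function by $\eta/\delta$. The scaled function has Ingleton violation $\eta$, the three terms bounded by $\ell$ become at most $\epsilon$, and the total entropy is at most $\eta^{1/3}$. For small $\eta$ we have $0\le\Delta\le\eta$ and $\eta^{1/3}\le1-\eta$. So Theorem~\ref{thm:region} applies with $\alpha=\beta=0$, and $\epsilon(\eta)\le\epsilon$.

If $K$ were semialgebraic, then $\epsilon(\eta)/\eta$ would be a semialgebraic function, by the Tarski--Seidenberg theorem. A positive semialgebraic function is asymptotic to a positive constant times a rational power of $\eta$ as $\eta\to0$ \cite{BCR}. But $\epsilon(\eta)/\eta$ tends to $0$, and does so more slowly than every positive power of $\eta$.
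\end{proof}

\section{Proofs of the information inequalities}\label{sec:proofs}

It remains to prove \eqref{eq:six}, \eqref{eq:quad}, and \eqref{eq:exp}. By continuity it suffices to treat actual random variables $A,B,C,D$. We use the copy method of Zhang and Yeung \cite{ZY,DFZ11}. A \emph{copy of $X$ over $W$} is a new variable $X'$ such that $(X',W)$ is distributed as $(X,W)$, and such that $X'$ is conditionally independent of all earlier variables given $W$. Note that $\delta$ is symmetric in $A,B$ and in $C,D$.

The first lemma contains the computation behind the Zhang--Yeung inequality; compare \cite{MMRV} and \cite[Section III]{DFZ11}.

\begin{lemma}\label{lem:Z}
\textup{(i)} If $I(CD;Z|AB)=0$, then
\begin{multline*}
\delta+I(C;Z|A)+I(D;Z|A)+I(A;B|CZ)+I(A;B|DZ)\\
\le I(A;B|Z)+I(A;Z|B)+I(B;Z|A).
\end{multline*}
\textup{(ii)} For every $Z$ jointly distributed with $A,B,C$,
\[
\delta\le I(A;B)-I(A;B|C)-I(A;Z)-I(B;Z)-I(C;Z)+2I(ABC;Z).
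\]
\end{lemma}

\begin{proof}
Write $J(X)=I(X;Z)$. Then $I(X;Z|W)=J(XW)-J(W)$ and
\[
I(X;Y|WZ)=I(X;Y|W)-J(XW)-J(YW)+J(W)+J(XYW).
\]

In (i), $J$ has the same value on every set containing $AB$. Add the nonnegative terms $I(C;Z|B)$, $I(D;Z|B)$, $I(C;D|Z)$, and $I(AB;Z|CD)$ to the left side. Both sides then equal $I(A;B)+3J(AB)-2J(A)-2J(B)$.

In (ii), we may take $Z$ and $D$ conditionally independent given $ABC$, so that $J(ABCD)=J(ABC)$. Since $J$ is monotone, the inequalities $I(A;B|DZ)\ge0$ and $I(C;D|Z)\ge0$ give
\begin{align*}
I(A;B|D)&\ge J(A)+J(B)-J(D)-J(ABC),\\
I(C;D)&\ge J(C)+J(D)-J(ABC).
\end{align*}
Their sum is (ii).
\end{proof}

\subsection{The inequality behind the bound $28/31$}

The proof of \eqref{eq:six} uses four successive copy steps, one more than the searches completed in \cite{DFZ11}. We have not compared the inequality itself with the later computer-generated lists of \cite{Csirmaz-multi}.

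Suppose that $(A,B',X)$ is distributed as $(A,B,X)$. Define
\begin{align}
\Phi_X(B')&=3H(ABX)-H(B)-H(AX)+H(BB')-2H(ABB'X)\label{eq:phi1}\\
&=I(B;X|A)+I(A;B'|B)+2I(B;B'|AX)-I(B;B'|A).\label{eq:phi2}
\end{align}
The two expressions agree upon expansion into entropies.

\begin{lemma}\label{lem:twin}
Suppose that $(A,B,X)$ and $(A,B',X)$ are both distributed as $(A,B,C)$. Then
\begin{align}
\delta&\le\Phi_X(B'),\label{eq:twin1}\\
\delta&\le\Phi_X(B')+2I(A;X|BB')+I(B;C|A)-I(A;C|B).\label{eq:twin2}
\end{align}
The same holds with $D$ in place of $C$, and with the roles of $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:Z}(ii) to the triple $(A,B,X)$ with $Z=B'$. Its right side expands to \eqref{eq:phi1}. This proves \eqref{eq:twin1}, and its variants follow from the symmetries of $\delta$.

For \eqref{eq:twin2}, put $W=BB'$. Let $X'$ be a copy of $X$ over $AW$, and then let $A'$ be a copy of $A$ over $XX'W$. Each of the eight triples that takes one variable from each of $\{A,A'\}$, $\{B,B'\}$, $\{X,X'\}$ is distributed as $(A,B,C)$. We estimate $Q=H(AA'BB'XX')$ in two ways. First,
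\begin{align*}
H(AA'XX'|W)&=2H(AXX'|W)-H(XX'|W)\\
&\ge4H(AX|W)-2H(A|W)-2H(X|W)\\
&=2H(AX|W)-2I(A;X|W).
\end{align*}
Adding $H(W)$ and using \eqref{eq:phi1}, we get
\[
Q\ge3H(ABC)-H(B)-H(AC)-\Phi_X(B')-2I(A;X|BB').
\]
Second, by submodularity,
\[
Q\le H(AA'BX)+H(AA'B'X')-H(AA').
\]
By \eqref{eq:twin1} with $A$ and $B$ exchanged, each of $2H(AA'BX)-H(AA')$ and $2H(AA'B'X')-H(AA')$ is at most $3H(ABC)-H(A)-H(BC)-\delta$. Averaging these gives
\[
Q\le3H(ABC)-H(A)-H(BC)-\delta .
\]
Now compare the two estimates, and use
\[
H(B)+H(AC)-H(A)-H(BC)=I(B;C|A)-I(A;C|B).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pair}
Suppose that $I(X;Y|AB)=0$, and let $B'$ be a copy of $B$ over $AXY$. Then
\begin{multline*}
\Phi_X(B')+\Phi_Y(B')+2I(A;X|BB')\\
\le I(B;X|A)+I(B;Y|A)+2I(A;X|B)+2I(A;Y|B)+2I(A;B|XY).
\end{multline*}
\end{lemma}

\begin{proof}
Expansion into entropies gives the identity
\begin{multline*}
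I(B;B'|A)-I(B;B'|AX)-I(B;B'|AY)+I(B;B'|AXY)\\
=I(X;Y|A)-I(X;Y|AB)-I(X;Y|AB')+I(X;Y|ABB').
\end{multline*}
The terms $I(B;B'|AXY)$, $I(X;Y|AB)$, and $I(X;Y|AB')$ vanish. Hence $I(B;B'|AX)+I(B;B'|AY)\le I(B;B'|A)$, and \eqref{eq:phi2} gives
\[
\Phi_X(B')+\Phi_Y(B')\le I(B;X|A)+I(B;Y|A)+2I(A;B'|B).
\]
By the chain rule,
\[
I(A;B'|B)+I(A;X|BB')\le I(A;XYB'|B)=I(A;XY|B)+I(A;B'|BXY).
\]
Since $I(X;Y|AB)=0$, the first term on the right is at most $I(A;X|B)+I(A;Y|B)$. The second is at most $I(AB;B'|XY)=I(A;B'|XY)=I(A;B|XY)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:six}]
Let $C'$ be a copy of $C$ over $AB$. Lemma~\ref{lem:Z}(i) with $Z=C'$ gives
\begin{equation}\label{eq:I}
\delta+I(A;B|CC')+I(A;B|DC')\le I(A;B|C)+I(A;C|B)+I(B;C|A).
\end{equation}
Next apply Lemma~\ref{lem:pair} with $X=C$ and $Y=C'$, and with $A$ and $B$ exchanged. Both $\Phi$ terms are at least $\delta$ by \eqref{eq:twin1}, so
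\begin{equation}\label{eq:II}
\delta\le I(A;C|B)+2I(B;C|A)+I(A;B|CC').
\end{equation}
Finally apply Lemma~\ref{lem:pair} as stated, with $X=C'$ and $Y=D$. Using \eqref{eq:twin2} for $X$ and \eqref{eq:twin1} for $Y$, we get
\begin{equation}\label{eq:III}
2\delta\le I(A;C|B)+2I(B;C|A)+2I(A;D|B)+I(B;D|A)+2I(A;B|DC').
\end{equation}
Twice \eqref{eq:I}, plus twice \eqref{eq:II}, plus \eqref{eq:III}, is \eqref{eq:six}.
\end{proof}

\subsection{The two infinite families}

Inequality \eqref{eq:quad} is a slightly weakened form of an inequality of Mat\'u\v{s} \cite{Matus-inf}. Inequality \eqref{eq:exp} is an analogue, with other terms, of the exponential family in \cite[Theorem 10]{DFZ11}. A doubling recursion of the kind below is used for that family's terms in \cite{MR,Csirmaz-stab}.

\begin{proof}[Proof of \eqref{eq:quad} and \eqref{eq:exp}]
Put
\[
\dist(X,Y)=I(A;X|Y)+I(A;Y|X)=2I(A;XY)-I(A;X)-I(A;Y).
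\]
If $I(X;W|AY)=0$, then $I(A;W|XY)\le I(A;W|Y)$, and so
\[
I(A;XW)\le I(A;XYW)\le I(A;XY)+I(A;YW)-I(A;Y).
\]
Therefore
\begin{equation}\label{eq:triangle}
\dist(X,W)\le\dist(X,Y)+\dist(Y,W)\qquad\text{whenever } I(X;W|AY)=0 .
\end{equation}
Let $e_C=\dist(B,C)$, $e_D=\dist(B,D)$, and $e=\max(e_C,e_D)$. For $t\ge0$, let $F(t)$ be the infimum of $I(B;Z|A)$ over all $Z$ jointly distributed with $A,B$ such that $\dist(B,Z)\le t$. The choice $Z=B$ shows that $F$ is finite. It is nonnegative and nonincreasing, and $F(e_C)\le I(B;C|A)$.

Take any such $Z$, and make it conditionally independent of $CD$ given $AB$. Let $B'$ be a copy of $B$ over $AC$. Two uses of \eqref{eq:triangle} give
\[
\dist(Z,B')\le\dist(Z,C)+e_C\le t+2e_C .
\]
Also $(A,B')$ is distributed as $(A,B)$, and $I(B';Z|A)\le I(C;Z|A)$ by data processing. Thus $I(C;Z|A)\ge F(t+2e_C)$. Similarly $I(D;Z|A)\ge F(t+2e_D)$. Substituting in Lemma~\ref{lem:Z}(i) and taking the infimum over $Z$, we obtain
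\[
F(t)\ge\delta-t+F(t+2e_C)+F(t+2e_D).
\]
Drop the last term and iterate $k$ times from $t=e_C$. This gives
\[
I(B;C|A)\ge\sum_{i=0}^{k-1}\bigl(\delta-(2i+1)e_C\bigr)=k\delta-k^2e_C,
\]
which is \eqref{eq:quad}. Alternatively, iterate $F(t)\ge\delta-t+2F(t+2e)$ from $t=e$. This gives
\[
I(B;C|A)\ge\sum_{i=0}^{k-1}2^i\bigl(\delta-(2i+1)e\bigr)\ge(2^k-1)\bigl(\delta-(2k-1)e\bigr),
\]
which is \eqref{eq:exp}.
\end{proof}

\end{document}
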